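\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[SDEs with critical Lorentz drifts]{A short proof of well-posedness for SDEs with critical Lorentz drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Nam's theorem that an SDE with additive noise and drift in $L^{q,1}([0,T],L^p_x)$, where $p,q\in(1,\infty)$ and $\frac2q+\frac dp=1$, has a unique strong solution from every starting point. A pointwise bound on the expected Jacobian of a smooth flow shows that smooth approximations form a Cauchy sequence and converge to every solution. The only analytic input is the size of the heat kernel and its gradient in Lebesgue norms. The same argument gives the Sobolev regularity of the flow when $p\ge2$.
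\end{abstract}

\maketitle

\section{Introduction}

An ordinary differential equation $x'(t)=b(t,x(t))$ with a Lipschitz vector field has exactly one solution through each point, and this can fail as soon as $b$ is only H\"older continuous. The theory of DiPerna and Lions \cite{DL} recovers well-posedness for almost every starting point, but it still asks for a weak derivative of $b$. No derivative is needed once the equation is perturbed by a $d$-dimensional Brownian motion $B$:
\begin{equation}\label{SDE}
dX_t=b(t,X_t)\,dt+dB_t,\quad 0\le t\le T,\qquad X_0=x.
\end{equation}
Zvonkin \cite{Zv} and Veretennikov \cite{Ve} solved \eqref{SDE} for bounded drifts. Krylov and R\"ockner \cite{KR} treated $b\in L^q([0,T],L^p_x)$ in the subcritical regime $\frac2q+\frac dp<1$; see also \cite{FF}. In the supercritical regime a solution need not exist \cite{BFGM}.

At the critical regime $\frac2q+\frac dp=1$, Beck, Flandoli, Gubinelli and Maurelli \cite{BFGM} solved the equation for almost every $x$. Nam \cite{Nam} reached every $x$ under the Lorentz condition
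\begin{equation}\label{condition}
b\in L^{q,1}([0,T],L^p_x),\qquad \frac2q+\frac dp=1,\quad 1<p,q<\infty,
\end{equation}
which is called Orlicz-critical in that paper. His proof has two halves, joined by the Yamada--Watanabe principle. Weak existence comes from Khasminskii's lemma and Girsanov's theorem. Pathwise uniqueness comes from Zvonkin's transformation. This requires maximal regularity for the heat equation in mixed norms, real interpolation, an It\^o formula for Sobolev functions, the maximal function and exponential moment bounds.

Larger classes of drifts have since been treated by other methods. R\"ockner and Zhao \cite{RZ} covered the critical Lebesgue spaces for $d\ge3$. Their method was simplified and extended to form-bounded drifts by Kinzebulatov and Madou \cite{KM}, and recently by Luo and Zhao \cite{LZ}. These proofs estimate Malliavin derivatives and apply a compactness criterion on the Wiener space. They then combine a separate weak uniqueness theorem with a result of Cherny to get pathwise uniqueness among solutions that satisfy a Krylov estimate. Krylov \cite{K1,K2} treats drifts in $L^d$ and in Morrey classes by a criterion based on the Wiener chaos expansion.

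In this paper, we prove Nam's theorem without any of these tools. Let $X$ be any solution to \eqref{SDE}, and let $\Phi_{s,t}$ be the flow driven by the same noise and a smooth drift $c$. The chain rule gives
\begin{equation}\label{idea}
X_t-\Phi_{0,t}(x)=\int_0^t\nabla\Phi_{s,t}(X_s)\,(b-c)(s,X_s)\,ds .
\end{equation}
The field $\nabla\Phi_{s,t}(\cdot)$ depends on the noise after time $s$, so it is independent of $X_s$. A bound on $\sup_y\E|\nabla\Phi_{s,t}(y)|$ and a Krylov estimate for $X$ therefore show that the left side is of the order of $b-c$. Existence and uniqueness both follow from this one inequality.

The ingredients have the following origins. Identity \eqref{idea} is the Alekseev--Gr\"obner formula \cite{Al}; stochastic versions are in \cite{DS,HHJM}. Proving uniqueness by following a regular flow along an arbitrary solution is the idea of Shaposhnikov's proof \cite{Sh} of Davie's theorem, and of the duality method in \cite{BFGM}. It is also from \cite{BFGM} that we take the observation that moments of first derivatives solve a closed parabolic system, in which $\nabla c$ can be integrated by parts; see also \cite{LZ}. The stopping and absorption argument of Section \ref{s31} is Krylov's (see \cite[Section 1.1]{K2}). The kernel bounds of Lemma \ref{heat}, which we reprove, are Nam's reason for using $L^{q,1}$. What we add is to estimate the moment system by Duhamel's formula instead of an energy inequality. This gives a bound at every point, and with such a bound \eqref{idea} replaces the rest of the theory. We do not recover the larger classes of \cite{RZ,KM,LZ,K2}.

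Section \ref{s2} contains the statements, and Section \ref{s3} proves the well-posedness theorem. Section \ref{s4}, which is not needed for that proof, derives the regularity of the flow. Appendix \ref{sa} collects the elementary facts about the Lorentz norm that we use.

Throughout, $|A|$ is the Hilbert--Schmidt norm of a matrix, $\nabla c=(\partial_jc_i)_{ij}$, and $P_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$. We write $C_c^\infty$ for smooth compactly supported functions on $\R^{1+d}$. For an interval $I$ and a Borel function $f$, we set
\begin{equation}\label{norm}
\norm{f}_I:=\int_0^\infty\big|\{t\in I:\norm{f(t,\cdot)}_{L^p}>\lambda\}\big|^{1/q}\,d\lambda ,
\end{equation}
which is the norm of $L^{q,1}(I,L^p_x)$ up to a constant factor. In Section \ref{s3}, the constants $C$ depend only on $d$ and $p$.

\section{Main results}\label{s2}

We work on any filtered space $(\Omega,\F,\F_t,\mathbb P)$ that satisfies the usual conditions and carries an $\F_t$-Brownian motion $B$. A \emph{solution on $I=[t_0,t_1]$ with drift $b$} is a continuous adapted process $X$ such that, almost surely,
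\[
\int_I|b(s,X_s)|\,ds<\infty,\qquad X_t=X_{t_0}+\int_{t_0}^tb(s,X_s)\,ds+B_t-B_{t_0}\quad(t\in I).
\]
A solution to \eqref{SDE} is \emph{strong} if it is adapted to the completed filtration $\F^B_t$ of $B$. The main result is the following theorem from \cite{Nam}.

\begin{theorem}\label{main}
Let $d\ge1$, and let $b$ be a Borel vector field satisfying \eqref{condition}. For every $x\in\R^d$, SDE \eqref{SDE} has a strong solution, and any two solutions to \eqref{SDE} are indistinguishable.
\end{theorem}

No Krylov estimate is assumed of the competing solutions. Note that \eqref{condition} forces $q>2$ and $p>d$. The theorem includes the case $d=1$, $1<p<2$, where $b$ need not be locally square integrable and Girsanov's theorem is not available.

The method also gives the second result of \cite{Nam} when $p\ge2$. This restriction is automatic for $d\ge2$, and it cannot be removed for $d=1$ (Remark \ref{sharp}).

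\begin{theorem}\label{flow}
Assume \eqref{condition} and $p\ge2$. There is a continuous random field $\phi(s,t,x)$, $0\le s\le t\le T$, $x\in\R^d$, such that $\phi(s,\cdot,x)$ is the strong solution started from $x$ at time $s$ and, almost surely, $\phi(s,t,x)=\phi(u,t,\phi(s,u,x))$ for all $s\le u\le t$ and all $x$. For each $s\le t$, the map $\phi(s,t,\cdot)$ is almost surely weakly differentiable, and $\nabla\phi(s,t,\cdot)\in L^\infty(\R^d,L^r(\Omega))$ for all $r<\infty$.
\end{theorem}

\section{Well-posedness at the Lorentz-critical regime}\label{s3}

We work on an interval $I=[t_0,t_1]$ on which the drift has small norm. Section \ref{s31} proves the Krylov estimate, Section \ref{s32} bounds the Jacobian of a smooth flow, and Section \ref{s33} combines the two.

\subsection{Krylov estimate for a solution to SDE}\label{s31}

Let $L:=\partial_s+\frac12\Delta$, and for bounded Borel $f$ define
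\[
Gf(s,x):=\int_s^{t_1}\big(P_{t-s}*f(t,\cdot)\big)(x)\,dt,\qquad s\in I.
\]
If $f\in C_c^\infty$, then $Gf\in C^{1,2}_b$ and $LGf=-f$. Conversely, if $v\in C_b^{1,2}$ and $v(t_1,\cdot)$ is constant, then Duhamel's formula reads
\begin{equation}\label{duhamel}
v=v(t_1)-G(Lv).
\end{equation}

\begin{lemma}\label{heat}
We have $\norm{\nabla Gf}_\infty\le C\norm f_I$ and $\norm{Gf}_\infty\le C|I|^{1/2}\norm f_I$. If $p\ge2$, then also $\norm{G(|f|^2)}_\infty\le C\norm f_I^2$.
\end{lemma}

\begin{proof}
Let $h(t)=\norm{f(t,\cdot)}_{L^p}$ and $E_\lambda=\{t\in[s,t_1]:h(t)>\lambda\}$, so that $h=\int_0^\infty\1_{E_\lambda}d\lambda$ on $[s,t_1]$. For $k=1,2$, the weight $(t-s)^{k/q-1}$ is decreasing in $t$, so its integral over $E_\lambda$ is at most $\frac qk|E_\lambda|^{k/q}$. By Minkowski's inequality,
\begin{equation}\label{weight}
\Big(\int_s^{t_1}(t-s)^{\frac kq-1}h(t)^k\,dt\Big)^{1/k}\le C\int_0^\infty|E_\lambda|^{1/q}\,d\lambda\le C\norm f_I .
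\end{equation}
Write $r'$ for the exponent conjugate to $r$. Scaling and the relation $\frac dp=1-\frac2q$ give
\[
\norm{\nabla P_t}_{L^{p'}}=Ct^{\frac1q-1},\qquad
\norm{P_t}_{L^{p'}}=Ct^{\frac12}\,t^{\frac1q-1},\qquad
\norm{P_t}_{L^{(p/2)'}}=Ct^{\frac2q-1}\quad(p\ge2).
\]
Now apply H\"older's inequality in space and \eqref{weight} in time.
\end{proof}

\begin{proposition}\label{krylov}
There is $\delta_1=\delta_1(d,p)>0$ such that, if $\norm b_I\le\delta_1$, then every solution $X$ on $I$ with drift $b$ satisfies, for all Borel $f$,
\begin{equation}\label{kr}
\E\int_I|f(t,X_t)|\,dt\le C|I|^{1/2}\norm f_I .
\end{equation}
\end{proposition}

\begin{proof}
Fix $k\ge1$ and let
\[
\tau=t_1\wedge\inf\Big\{t\in I:\int_{t_0}^t|b(s,X_s)|\,ds\ge k\Big\},\qquad m=\E\int_{t_0}^\tau|b(t,X_t)|\,dt\le k .
\]
For $0\le f\in C^\infty_c$, It\^o's formula for $Gf(t,X_t)$ and Lemma \ref{heat} give
\[
\E\int_{t_0}^\tau f(t,X_t)\,dt\le2\norm{Gf}_\infty+m\norm{\nabla Gf}_\infty\le C_0\big(|I|^{1/2}+m\big)\norm f_I ,
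\]
with $C_0=C_0(d,p)$. By Lemma \ref{extend}, the bound between the outer terms holds for all Borel $f\ge0$. Take $f=|b|$ and $\delta_1=1/(2C_0)$. Since $m$ is finite, we get $m\le|I|^{1/2}$. Insert this in the bound and let $k\to\infty$.
\end{proof}

\subsection{Associated PDE and the Jacobian of a smooth flow}\label{s32}

For a vector field $c\in C_c^\infty$, let $\Psi_{s,t}$ be the flow of the random ODE $z'(t)=c(t,z(t)+B_t)$, and put
\[
\Phi_{s,t}(x):=\Psi_{s,t}(x-B_s)+B_t,\qquad J_{s,t}(x):=\nabla\Phi_{s,t}(x).
\]
Then $\Phi_{s,\cdot}(x)$ is the solution with drift $c$ started from $x$ at time $s$, and $\Phi_{s,t}$ depends only on the increments of $B$ on $[s,t]$. Moreover,
\[
\partial_tJ_{s,t}=\nabla c(t,\Phi_{s,t})\,J_{s,t},\qquad J_{s,s}=\mathrm{Id}.
\]
By Gronwall's lemma, $J$ and its $x$-derivatives are bounded by deterministic constants depending on $c$. The next proposition gives a bound that does not involve the derivatives of $c$.

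\begin{proposition}\label{jacobian}
There is $\delta_2=\delta_2(d,p)>0$ such that, if $\norm c_I\le\delta_2$, then
\[
\E|J_{s,t}(x)|\le2d\qquad\text{for all $s\le t$ in $I$ and all $x\in\R^d$.}
\]
\end{proposition}

\begin{proof}
Shrinking $I$, we may assume that $t=t_1$.

\emph{Case $d\ge2$.} Here $p>2$. Define the symmetric matrix
\[
w(s,x):=\E\big[J_{s,t_1}(x)^TJ_{s,t_1}(x)\big].
\]
It is bounded and continuous together with all its $x$-derivatives. In particular, $M:=\norm w_\infty$ is finite. The chain rule and the independence of increments give
\[
w(s,x)=\E\big[J_{s,r}(x)^T\,w(r,\Phi_{s,r}(x))\,J_{s,r}(x)\big],\qquad s\le r\le t_1 .
\]
Expand the right side by It\^o's formula on $[s,r]$, with the function $w(r,\cdot)$ held fixed, and let $r\downarrow s$. We find that $w\in C_b^{1,2}$ solves the backward Kolmogorov equation
\begin{equation}\label{system}
Lw+c\cdot\nabla w+(\nabla c)^Tw+w\nabla c=0,\qquad w(t_1)=\mathrm{Id}.
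\end{equation}
Since $w$ is symmetric, it follows that
\[
L|w|^2=|\nabla w|^2+2\tr(w\,Lw)=|\nabla w|^2-2\tr\big(w\,(c\cdot\nabla w)\big)-4\tr(w^2\nabla c).
\]
We remove the derivative from $c$ by writing $\tr(w^2\nabla c)=\Div(w^2c)-\sum_{i,j}c_i\,\partial_j(w^2)_{ji}$. This yields
\begin{equation}\label{key}
L|w|^2\ge|\nabla w|^2-C|c||w||\nabla w|-4\Div(w^2c)\ge-C|c|^2|w|^2-4\Div(w^2c).
\end{equation}
The operator $G$ preserves positivity and commutes with derivatives in $x$. Hence \eqref{duhamel} and Lemma \ref{heat} give
\[
|w|^2\le d+C\,G(|c|^2|w|^2)+4\Div G(w^2c)\le d+C(\delta_2^2+\delta_2)M^2 .
\]
For small $\delta_2$ we conclude that $M^2\le2d$. Thus $\E|J_{s,t_1}|^2=\tr w\le\sqrt d\,M\le2d$.

\emph{Case $d=1$.} Now $J>0$, so the first moment suffices. As above, $w(s,x):=\E J_{s,t_1}(x)$ belongs to $C_b^{1,2}$ and solves $Lw+\partial_x(cw)=0$ with $w(t_1)=1$. By \eqref{duhamel} and the first bound of Lemma \ref{heat},
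\[
w=1+\partial_xG(cw)\le1+C\delta_2\norm w_\infty .
\]
Thus $\norm w_\infty\le2$ for small $\delta_2$.
\end{proof}

\subsection{Uniqueness and existence of a strong solution to SDE}\label{s33}

Let $\delta=\min\{\delta_1,\delta_2\}$.

\begin{proposition}\label{compare}
Suppose that $\norm b_I\le\delta$, and that $c\in C_c^\infty$ satisfies $\norm c_I\le\delta$. Then every solution $X$ on $I$ with drift $b$ satisfies
\[
\sup_{t\in I}\E|X_t-\Phi_{t_0,t}(X_{t_0})|\le C|I|^{1/2}\norm{b-c}_I .
\]
\end{proposition}

\begin{proof}
Fix $t\in I$ and a Brownian path. The field $c(s,z+B_s)$ is continuous together with its $z$-gradient. By classical ODE theory \cite[Chapter V]{Ha}, $\Psi_{s,t}(z)$ is $C^1$ in $(s,z)$ and
\[
\partial_s\Psi_{s,t}(z)=-\nabla\Psi_{s,t}(z)\,c(s,z+B_s).
\]
The path $Z=X-B$ is absolutely continuous, with $Z'_s=b(s,X_s)$. Applying the chain rule to $s\mapsto\Psi_{s,t}(Z_s)=\Phi_{s,t}(X_s)-B_t$, we obtain
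\begin{equation}\label{AG}
X_t-\Phi_{t_0,t}(X_{t_0})=\int_{t_0}^tJ_{s,t}(X_s)\,(b-c)(s,X_s)\,ds .
\end{equation}
The field $J_{s,t}(\cdot)$ is independent of $\F_s$, while $X_s$ is $\F_s$-measurable. So Proposition \ref{jacobian} gives $\E\big[|J_{s,t}(X_s)|\,\big|\,\F_s\big]\le2d$, and therefore
\[
\E|X_t-\Phi_{t_0,t}(X_{t_0})|\le2d\,\E\int_I|b-c|(s,X_s)\,ds .
\]
Proposition \ref{krylov} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{basic}, we can split $[0,T]$ into finitely many intervals $I$ with $\norm b_I<\delta$. By induction, it suffices to treat one such interval $I=[t_0,t_1]$, with an $\F^B_{t_0}$-measurable initial value $\xi$. Choose $b_n\in C_c^\infty$ with $\norm{b_n}_I\le\delta$ and $\norm{b_n-b}_I\to0$. Let $\Phi^n$ be the flow with drift $b_n$, and put $X^n_t=\Phi^n_{t_0,t}(\xi)$.

\emph{Step 1. Uniqueness.} If $X$ is any solution with $X_{t_0}=\xi$, then $\E|X_t-X_t^n|\to0$ for each $t$ by Proposition \ref{compare}. Hence two such solutions agree almost surely at each time, and by continuity they are indistinguishable.

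\emph{Step 2. Existence.} Proposition \ref{compare}, applied to the drifts $b_n$ and $b_m$, gives
\[
\sup_{t\in I}\E|X^n_t-X^m_t|\le C|I|^{1/2}\norm{b_n-b_m}_I .
\]
So along a subsequence, $X^n$ converges $dt\otimes\mathbb P$-almost everywhere to an $\F^B_t$-progressively measurable process $Y$. Every $X^n$ satisfies \eqref{kr}. Hence $Y$ satisfies \eqref{kr} as well: for $f\in C_c^\infty$ by bounded convergence, and then for Borel $f$ by Lemma \ref{extend}. For each $k$, it follows that
\begin{multline*}
\E\int_I|b_n(t,X^n_t)-b(t,Y_t)|\,dt\\
\le\E\int_I|b_k(t,X^n_t)-b_k(t,Y_t)|\,dt+C|I|^{1/2}\big(\norm{b_n-b_k}_I+\norm{b_k-b}_I\big).
\end{multline*}
Letting $n\to\infty$ and then $k\to\infty$, we see that the left side tends to zero. Consequently, the continuous $\F^B_t$-adapted process
\[
X_t:=\xi+\int_{t_0}^tb(s,Y_s)\,ds+B_t-B_{t_0}
\]
satisfies $\E\sup_{t\in I}|X_t^n-X_t|\to0$. Thus $X=Y$ holds $dt\otimes\mathbb P$-almost everywhere, and $X$ is a solution.
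\end{proof}

\section{Sobolev regularity of the flow}\label{s4}

To prove Theorem \ref{flow}, we repeat the computation \eqref{key} for higher moments.

\begin{lemma}\label{higher}
Let $p\ge2$, and let $m$ be an even positive integer. There are $\varepsilon_m,C_m>0$, depending only on $d,p,m$, such that $\norm c_I\le\varepsilon_m$ implies $\E|J_{s,t}(x)|^m\le C_m$ for all $s\le t$ in $I$ and all $x$.
\end{lemma}

\begin{proof}
Assume again that $t=t_1$. Let $w(s,x)$ be the polynomial $\eta\mapsto\E|J_{s,t_1}(x)\eta|^m$. It lies in the finite-dimensional space of homogeneous polynomials of degree $m$, on which we fix an inner product. The operators $\Lambda_{ij}=\eta_j\partial_{\eta_i}$ act on this space, and the derivation of \eqref{system} gives
\[
Lw+c\cdot\nabla w+\sum_{i,j}(\partial_jc_i)\,\Lambda_{ij}w=0 .
\]
As in \eqref{key}, we get $L|w|^2\ge-C|c|^2|w|^2-\Div F$, where $F_j=2\sum_ic_i\langle w,\Lambda_{ij}w\rangle$. Since $|F|\le C|c||w|^2$, \eqref{duhamel} and Lemma \ref{heat} give $\norm w_\infty^2\le2|w(t_1)|^2$ for small $\varepsilon_m$. Evaluating $w$ at the coordinate vectors proves the claim.
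\end{proof}

\begin{proof}[Proof of Theorem \ref{flow}]
Choose $b_n\in C_c^\infty$ with $\norm{b_n-b}_{[0,T]}\to0$, and fix an even $m>2(d+2)$. Split $[0,T]$ into intervals on which the norm of $b$ is less than $\min\{\delta,\varepsilon_m\}$. The same bound holds for $b_n$ when $n$ is large, and we consider only such $n$. The constants below may depend on $b$, $m$ and $T$, but not on $n$.

By Lemma \ref{higher}, the chain rule and the independence of increments,
\begin{equation}\label{global}
\E|\nabla\Phi^n_{s,t}(x)|^m\le C,\qquad0\le s\le t\le T,\quad x\in\R^d .
\end{equation}
Identity \eqref{AG} holds on any interval. Combining it with \eqref{global}, and summing \eqref{kr} over the partition, we find that every solution $X$ on $[s,T]$ satisfies
\begin{equation}\label{conv}
\E|X_t-\Phi^n_{s,t}(X_s)|\le C\norm{b-b_n}_{[0,T]} .
\end{equation}

Next, \eqref{kr} gives $\sup_y\E\int_u^t|b_n(r,\Phi^n_{u,r}(y))|\,dr\le C(t-u)^{1/2}$. Write the $m$-th power of the integral as $m!$ times an integral over ordered times, and use the Markov property $m$ times. This gives $\E|\Phi^n_{u,t}(y)-y|^m\le C(t-u)^{m/2}$. Together with \eqref{global} and $\Phi^n_{s,t}=\Phi^n_{u,t}\circ\Phi^n_{s,u}$, it implies
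\[
\E|\Phi^n_{s,t}(x)-\Phi^n_{s',t'}(x')|^m\le C\big(|x-x'|^m+|s-s'|^{m/2}+|t-t'|^{m/2}\big).
\]
By \eqref{conv} and Fatou's lemma, the solutions with drift $b$ satisfy the same bound. Kolmogorov's continuity theorem then provides a continuous version $\phi$.

Fix $s\le u\le t$ and $x$, and let $\xi=\phi(s,u,x)$. By \eqref{conv}, $\Phi^n_{u,t}(\xi)$ converges in $L^1$ to $\phi(s,t,x)$. By \eqref{conv} for deterministic starting points and by independence, it also converges to $\phi(u,t,\xi)$. This proves the flow identity for fixed arguments, and continuity extends it to all arguments at once.

Finally, let $U$ be a ball. The sequence $\Phi^n_{s,t}$ is bounded in the reflexive space $L^m(\Omega,W^{1,m}(U))$ and converges to $\phi(s,t,\cdot)$ in $L^1(\Omega\times U)$. So the limit belongs to that space, and the gradients converge weakly. By \eqref{global} and lower semicontinuity, $\int_A\E|\nabla\phi(s,t,x)|^m\,dx\le C|A|$ for all Borel $A\subset U$, with $C$ independent of $U$. Since $m$ can be arbitrarily large, the proof is complete.
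\end{proof}

\begin{remark}\label{sharp}
Theorem \ref{flow} fails for $d=1$ and $1<p<2$. The drift $b(x)=|x|^{-1/2}\1_{0<|x|\le1}$ satisfies \eqref{condition}. Define $S$ by $S(0)=0$ and $S'(x)=\exp(-2\int_0^xb)$. Then $S$ is bi-Lipschitz, and $dS(X)=S'(X)\,dB$ by the It\^o--Tanaka formula. Let $X^h$ be the solution started from $h$, and for $h>0$ put
\[
D=\frac{S(X^h)-S(X^0)}{S(h)},\qquad\theta^h=\frac{S'(X^h)-S'(X^0)}{S(X^h)-S(X^0)},\qquad\tau=\inf\{t:D_t=\tfrac12\}.
\]
Then $D$ is a martingale with $D_0=1$, and $dD=\theta^hD\,dB$ up to time $\tau$.

If the conclusion of Theorem \ref{flow} held, we would have $\E D_T^2\le K$ uniformly in $h$. It\^o's isometry gives $\E\int_0^{T\wedge\tau}|\theta^h|^2dt\le4K$, and optional stopping gives $1\le\frac12+(K\,\mathbb P(\tau>T))^{1/2}$. So the event $\{\tau>T,\ \int_0^T|\theta^h|^2dt\le32K^2\}$ has probability at least $1/(8K)$. Along $h=1/n$, it therefore occurs infinitely often with positive probability. Along these indices, $\theta_t^h\to-2b(X^0_t)$ whenever $X^0_t\notin\{0,\pm1\}$. By Fatou's lemma, $\int_0^Tb(X_t^0)^2dt$ is finite with positive probability. But $S(X^0)$ is a Brownian motion from $0$, run at a speed bounded above and below, and $b^2$ is not integrable near $0$. The integral is therefore almost surely infinite by the Engelbert--Schmidt zero-one law \cite[Section 3.6]{KS}, a contradiction.
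\end{remark}

\appendix
\section{Lorentz spaces and an extension lemma}\label{sa}

Let $h^*$ be the decreasing rearrangement of $h(t)=\norm{f(t,\cdot)}_{L^p}$ on $I$. Then $\norm f_I=\frac1q\int_0^\infty r^{1/q-1}h^*(r)\,dr$, and this is a norm because the weight is decreasing \cite[Chapter 4]{BS}. It is monotone in $|f|$ and in $I$.

\begin{lemma}\label{basic}
Let $I$ be a compact interval and $\norm f_I<\infty$.
\begin{enumerate}
\item[(i)] If $I'\subset I$ and $|I'|\to0$, then $\norm f_{I'}\to0$, uniformly in the position of $I'$.
\item[(ii)] If $|f_n|\le|f|$ and $f_n\to0$ almost everywhere, then $\norm{f_n}_I\to0$.
\item[(iii)] There are $f_n\in C_c^\infty$, nonnegative if $f$ is, which converge to $f$ in $\norm\cdot_I$ and almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from dominated convergence in \eqref{norm}. For (iii), truncate $f$ to a bounded function with compact support and then mollify. By (ii), both errors can be made small. Since $\int_Ih\,dt\le|I|^{1-1/q}\norm f_I$, a sequence that converges in norm has a subsequence that converges almost everywhere.
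\end{proof}

In Section \ref{s3}, the last lemma is applied to expected occupation measures.

\begin{lemma}\label{extend}
Let $\mu$ be a finite Borel measure on $I\times\R^d$. If $\int f\,d\mu\le K\norm f_I$ for all $0\le f\in C_c^\infty$, then the same holds for all Borel $f\ge0$.
\end{lemma}

\begin{proof}
Let $N$ be a compact set of Lebesgue measure zero. Take $f_n\in C_c^\infty$ with $\1_N\le f_n\le1$, supported within distance $1/n$ of $N$. Then $\mu(N)\le K\norm{f_n}_I\to0$ by Lemma \ref{basic}(ii). By inner regularity, $\mu$ is absolutely continuous. So the approximations in Lemma \ref{basic}(iii) converge $\mu$-almost everywhere, and Fatou's lemma gives the claim.
\end{proof}

\end{document}
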